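\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}

\title{On the uniqueness of solutions to quadratic BSDEs with convex generators: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a scalar BSDE whose generator $g(z)$ is convex, nonnegative and bounded above by $C+\frac\gamma2|z|^2$. F.~Delbaen, Y.~Hu and A.~Richou (Discrete Contin. Dyn. Syst. 35(11):5273--5283, 2015) proved uniqueness among the solutions such that $Y$ and $e^{\gamma Y}$ belong to the class (D) when $g$ is strongly convex, and left open whether convexity is enough. We show that it is not, and we find all the generators for which uniqueness holds: they are the Lipschitz ones and those that are strongly convex up to an error controlled by the gap between $g$ and the parabola. We also give a sharp integral test on the tails of the terminal condition for uniqueness to hold with every convex generator.
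\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) go back to Bismut \cite{Bismut} in the linear case and to Pardoux and Peng \cite{PP} in the Lipschitz case; a recent account of the scalar theory is \cite{FHT-survey}. Generators of quadratic growth arise in utility maximization \cite{RE,HIR}. Kobylanski \cite{Kob} solved such equations for bounded terminal conditions, and Briand and Hu \cite{BH06} obtained existence under an exponential moment condition (see also \cite{BE}).

We study the equation
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^T g(Z_s)\,ds-\int_t^T Z_s\cdot dW_s,\qquad 0\le t\le T,
\end{equation}
where $g$ is convex, $g(0)=0$ and $0\le g(z)\le C_1+\frac\gamma2|z|^2$. It is the equation of \cite{DHR15} after the change $(Y,\xi)\to(-Y,-\xi)$, and we quote all earlier results with this sign convention. If $\xi^-$ and $e^{\gamma\xi}$ are integrable, there is a solution such that $Y$ and $e^{\gamma Y}$ belong to the class (D). We call such terminal conditions and such solutions \emph{admissible}.

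Uniqueness was obtained by Briand and Hu \cite{BH08} among solutions with all exponential moments. Delbaen, Hu and Richou \cite{DHR11} needed only an exponential moment of some order $p>\gamma$ for $\sup_tY_t^+$ and of some positive order for $\sup_tY_t^-$. In \cite{DHR15} they treated the critical case $p=\gamma$: the admissible solution is unique if $g$ is strongly convex. They left open whether this hypothesis can be removed. Later works allow a general growth in $y$ \cite{WLGF} or non-convex generators \cite{BR,FHT20,WZF}. As far as we know, the strongest result in the critical case is that of Wang, Zhang and Fan \cite{WZF}, which covers bounded, uniformly continuous perturbations of a random generator that is still strongly convex.

The answer to the question of \cite{DHR15} is negative. Uniqueness fails, with $\xi\ge0$, for generators as simple as $\frac\gamma2(z^+)^2$ in dimension one, or $\frac\gamma2z_1^2$ and $\frac\gamma2(z_1^4+z_2^4)^{1/2}$ in dimension two. Our main result, Theorem~\ref{main}, says exactly what is needed. Put $\delta(z)=C_1+\frac\gamma2|z|^2-g(z)$. \emph{The admissible solution is unique for every admissible $\xi$ if and only if either $g$ is Lipschitz, or there are $\varepsilon>0$ and $C_2\ge0$ such that}
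\[
g(z')-g(z)-q\cdot(z'-z)\ge\frac\varepsilon2|z'-z|^2-C_2\big(1+\delta(z)\big),\qquad z,z'\in\R^d,\quad q\in\partial g(z).
\]
The hypothesis of \cite{DHR15} is this inequality without the term $\delta(z)$. The same theorem gives the exact condition on $g$ when $\xi$ is bounded from below, and when $\xi$ is bounded from above.

One may instead keep every convex generator and ask how much integrability restores uniqueness. Theorem~\ref{test} shows that, for weights $h_\pm$ in a large class, the condition
\[
\E\Big[e^{\gamma\xi^++h_+(\gamma\xi^+)}+e^{h_-(\gamma\xi^-)}\Big]<\infty
\]
guarantees uniqueness for every $g$ if and only if $\int_1^\infty h_+(h_-(x))\,x^{-2}dx=\infty$. Linear weights correspond to the moments used in \cite{DHR11}. When $\xi$ is bounded from below, $h_+(x)=x/\ln x$ is enough, whereas $h_+(x)=x/(\ln x)^a$ with $a>1$ is not. We do not treat generators that depend on $y$, nor the non-convex perturbations of \cite{WZF}.

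Our proofs use several earlier ideas. The extrapolation $Y'+\lambda(Y-Y')$ is the $\theta$-technique of \cite{BH08}. The change of probability along a subgradient comes from \cite{DHR11,DHR15}, and an exponential of $Y-Y'$ is already used in \cite{DHR15}. Bounded dual densities for generators of linear growth appear in \cite{DKRT}. Pasting together short pieces on which $|Z|$ is very large is in the spirit of the superquadratic counterexamples of Delbaen, Hu and Bao \cite{DHB}. Non-uniqueness for $g(z)=\frac\gamma2z^2$, necessarily involving non-admissible solutions, is discussed in \cite{AIP}.

Section 2 contains the assumptions and some elementary estimates. Section 3 gives two comparison theorems and Section 4 two counterexamples. The integral test is proved in Section 5, and the characterization in Section 6.

We end with some notation. We fix $T>0$ and a standard $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\F,\P)$, with augmented natural filtration $(\F_t)$. A solution of (\ref{BSDE}) is a predictable pair $(Y,Z)$ such that, almost surely, $Y$ is continuous, $\int_0^T|Z_s|^2ds<\infty$ and (\ref{BSDE}) holds. Since $Y$ determines $Z$, we often omit $Z$. A process $X$ is of class (D) if the variables $X_\tau$, for $\tau\le T$ a stopping time, are uniformly integrable. We write $\partial g$ for the subdifferential of $g$, $g^*(q)=\sup_z(q\cdot z-g(z))$, and $\mathcal E(q)_t=\exp(\int_0^tq_s\cdot dW_s-\frac12\int_0^t|q_s|^2ds)$. The letter $C$ denotes a finite constant that may change from line to line.

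\section{Assumptions and a priori estimates}

The following assumption is in force in the whole paper.

\paragraph{Assumption A.} The function $g:\R^d\to\R$ is convex, $g(0)=0$, and there are constants $\gamma>0$ and $C_1\ge0$ such that $0\le g(z)\le C_1+\frac\gamma2|z|^2$ for all $z$.

\medskip
Thus $\delta(z)=C_1+\frac\gamma2|z|^2-g(z)\ge0$, $g^*\ge0$ and $g^*(0)=0$. We say that $g$ is \emph{critical} if $\limsup_{|z|\to\infty}g(z)/|z|^2=\gamma/2$, and \emph{strictly quadratic} if $\liminf_{|z|\to\infty}g(z)/|z|^2>0$. The next assumption is the strong convexity of \cite{DHR15}, and the one after it is ours.

\paragraph{Assumption B.} There are $\varepsilon>0$ and $C_2\ge0$ such that, for all $z,z'\in\R^d$ and $q\in\partial g(z)$,
\[
g(z')-g(z)-q\cdot(z'-z)\ge\frac\varepsilon2|z'-z|^2-C_2 .
\]

\paragraph{Assumption C.} There are $\varepsilon>0$ and $C_2\ge0$ such that, for all $z,z'\in\R^d$ and $q\in\partial g(z)$,
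\[
g(z')-g(z)-q\cdot(z'-z)\ge\frac\varepsilon2|z'-z|^2-C_2\big(1+\delta(z)\big).
\]

Assumption C does not depend on the choice of $C_1$, and B implies C. We recall what is known.

\begin{thm}[{\cite[Theorem 2.1, Proposition 3.1, Theorem 4.1]{DHR15}}]\label{known}
Let $\xi$ be admissible.
\begin{enumerate}[(i)]
\item The BSDE (\ref{BSDE}) has an admissible solution.
\item If $(Y,Z)$ is an admissible solution and $q$ is predictable with $q_s\in\partial g(Z_s)$ for all $s$, then $\mathcal E(q)$ is a uniformly integrable martingale, and $\mathcal E(q)_T$ is the density of a probability equivalent to $\P$.
\item Under assumption B the admissible solution is unique.
\end{enumerate}
\end{thm}

A process $q$ as in (ii) always exists: take the element of $\partial g(Z_s)$ of least norm.

Replacing $(Y,Z,\xi,g)$ by $(\gamma Y,\gamma Z,\gamma\xi,\gamma g(\cdot/\gamma))$ turns $\gamma$ into $1$ and preserves all the notions above. \emph{In all lemmas, and in the proofs of Sections 2 to 5, we take $\gamma=1$.} We set
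\[
b(z,z')=g(z')-g(z)-z\cdot(z'-z)=\tfrac12|z-z'|^2+\delta(z)-\delta(z').
\]

\begin{lem}\label{elem}
\begin{enumerate}[(i)]
\item Assumption C holds if and only if there are $\varepsilon>0$ and $K\ge1$ such that
\begin{equation}\label{Cprime}
b(z,z')\ge\varepsilon|z-z'|^2-K(1+\delta(z)),\qquad z,z'\in\R^d.
\end{equation}
\item If assumption C fails, then for every $\eta>0$ there are $u,u'\in\R^d$ such that $1+\delta(u)\le\eta|u-u'|^2$ and $b(u,u')\le\eta|u-u'|^2$.
\item If $g$ is strictly quadratic and not critical, then assumption C holds.
\item If $g$ is critical, then $\liminf_{|w|\to\infty}\delta(w)/|w|^2=0$ and $\liminf_{|q|\to\infty}g^*(q)/|q|^2\le\frac12$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{elem}.}
For $q\in\partial g(z)$ we have $g(z)+q\cdot(q-z)\le g(q)\le C_1+\frac12|q|^2$, that is,
\begin{equation}\label{qz}
|q-z|^2\le2\delta(z).
\end{equation}
Hence, for every $k>0$,
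\begin{equation}\label{young}
\big|b(z,z')-\big(g(z')-g(z)-q\cdot(z'-z)\big)\big|\le\frac1k|z-z'|^2+\frac k2\delta(z).
\end{equation}
Taking $k$ large gives (i).

If C fails, then for each $k\ge1$ there are $u,u'$ with $b(u,u')<\frac1k|u-u'|^2-k(1+\delta(u))$. By convexity and (\ref{young}), $b(u,u')\ge-\frac1k|u-u'|^2-\frac k2\delta(u)$. Therefore $1+\delta(u)\le4k^{-2}|u-u'|^2$, and (ii) follows.

In case (iii) there is $a>0$ such that both $g(z)$ and $\delta(z)$ are at least $a|z|^2-C$. Since $|z'|^2\ge\frac12|z-z'|^2-|z|^2$, Young's inequality gives $b(z,z')\ge\frac a4|z-z'|^2-C(1+|z|^2)$, which implies (\ref{Cprime}).

The first claim of (iv) is the definition. Take $|w_k|\to\infty$ with $\delta(w_k)=o(|w_k|^2)$, and $q_k\in\partial g(w_k)$. By (\ref{qz}), $|q_k|/|w_k|\to1$. Moreover $g^*(q_k)=q_k\cdot w_k-g(w_k)\le\frac12|q_k|^2+\delta(w_k)$, which gives the second claim.
\cqfd

\begin{rem}\label{examples}
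Let $\gamma=1$ and $C_1=0$. The following generators are all critical.
\begin{itemize}
\item Taking $z=0$ in (\ref{Cprime}) shows that C forces $g$ to be strictly quadratic. So C fails for $\frac12(z_1^+)^2$, and for $\frac12z_1^2$ if $d\ge2$.
\item For $d=2$, $g(z)=\frac12(z_1^4+z_2^4)^{1/2}$ is strictly convex and strictly quadratic, but C fails. Indeed, for $z=(r,0)$ and $z'=(r,\sqrt r)$ we have $\delta(z)=0$, $b(z,z')\le\frac14$ and $|z-z'|^2=r$.
\item For $d=2$, $g(z)=\max(\frac12z_1^2+\frac18z_2^2,\frac14z_2^2)$ satisfies C but not B. It does not depend on $z_1$ in the cone $2|z_1|\le|z_2|$, so B fails. On the other hand $\frac14z_2^2\le\delta(z)\le\frac38z_2^2$ and $(z_2')^2\le\frac76(z_2-z_2')^2+7z_2^2$, so $b(z,z')\ge\frac1{16}|z-z'|^2-11\delta(z)$.
\end{itemize}
\end{rem}

We call \emph{subsolution} an It\^o process $V$ such that $dV_t=(k_t-g(Z_t))dt+Z_t\cdot dW_t$ with $k\ge0$. The next lemma is standard, and it holds on subintervals of $[0,T]$ as well.

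\begin{lem}\label{apriori}
\begin{enumerate}[(i)]
\item If $V$ is a subsolution and $e^V$ is of class (D), then $V_t\le C_1T+\ln\E[e^{V_T}|\F_t]$.
\item For an admissible $\xi$, a solution $Y$ is admissible if and only if
\begin{equation}\label{sandwich}
\E[\xi|\F_t]\le Y_t\le C_1T+\ln\E[e^\xi|\F_t],\qquad0\le t\le T.
\end{equation}
\item If $Y$ and $Y'$ are solutions with $Y_T\le Y_T'$ and $\lambda\ge1$, then $V^\lambda=Y'+\lambda(Y-Y')$ is a subsolution and $V^\lambda_T\le Y_T$. If moreover $Y$ and $Y'$ are bounded, then $Y\le Y'$.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{apriori}.}
By It\^o's formula, $e^{V_t+C_1t}$ is a local submartingale. It is of class (D), whence (i). Since $g\ge0$, a solution of class (D) is a supermartingale, so admissible solutions satisfy (\ref{sandwich}). The converse is clear. By convexity, $\lambda g(Z)-(\lambda-1)g(Z')\le g(Z'+\lambda(Z-Z'))$, so $V^\lambda$ is a subsolution. In the bounded case, (i) gives an upper bound for $V^\lambda$ that does not depend on $\lambda$, and we let $\lambda\to\infty$.
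\cqfd

\section{Two comparison results}

Our first result extends Theorem~\ref{known}(iii). It asks nothing of the larger solution.

\begin{thm}\label{compC}
Suppose that assumption C holds. Let $Y$ and $Y'$ be solutions with terminal conditions $\xi\le\xi'$. If $e^{\gamma Y}$ is of class (D), then $Y\le Y'$.
\end{thm}

The proof rests on a gain of integrability that can be iterated. With $\varepsilon$ and $K$ as in (\ref{Cprime}), put $\mu=\min(2\varepsilon,1/K)$.

\begin{lem}\label{gain}
Suppose that (\ref{Cprime}) holds. Let $V$ be a subsolution such that $e^V$ is of class (D), and let $Y'$ be a solution with $V_T\le Y_T'$. Then
\[
V_t+\mu(V_t-Y_t')\le(C_1+1)T+\ln\E[e^{V_T}|\F_t],\qquad0\le t\le T.
\]
\end{lem}

\paragraph{Proof of Lemma \ref{gain}.}
For $n\ge1$ let $\phi(x)=(e^{-\mu x}+1/n)^{-1}$. Then $0<\phi<n$ and
\[
0\le\phi'=\mu\phi\,(1-\phi/n)\le\mu\phi,\qquad\phi''=\mu\phi'\,(1-2\phi/n)\ge-\mu\phi'.
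\]
Write $dV=(k-g(Z))dt+Z\cdot dW$ and $D=V-Y'$. By It\^o's formula, the drift of $e^V\phi(D)$ is $e^V$ times
\[
\phi(D)\big(k+\delta(Z)-C_1\big)+\phi'(D)\big(k+b(Z,Z')\big)+\tfrac12\phi''(D)|Z-Z'|^2 .
\]
By (\ref{Cprime}) and the choice of $\mu$, this is at least
\[
\phi(D)\big(\delta(Z)-C_1\big)+\phi'(D)\Big[\big(\varepsilon-\tfrac\mu2\big)|Z-Z'|^2-K\big(1+\delta(Z)\big)\Big]\ge-(C_1+1)\phi(D).
\]
So $e^{(C_1+1)t+V_t}\phi(D_t)$ is a local submartingale. As $\phi$ is bounded, it is of class (D). Since $\phi(D_T)\le1$, we obtain $e^{V_t}\phi(D_t)\le e^{(C_1+1)T}\E[e^{V_T}|\F_t]$. It remains to let $n\to\infty$.
\cqfd

\paragraph{Proof of Theorem \ref{compC}.}
Let $V^\lambda$ be as in Lemma~\ref{apriori}(iii), so that $V^\lambda_T\le\xi\le\xi'$ and $V^\lambda+\mu(V^\lambda-Y')=V^{(1+\mu)\lambda}$. If $e^{V^\lambda}$ is of class (D), Lemma~\ref{gain} gives
\[
Y_t'+(1+\mu)\lambda\,(Y_t-Y_t')\le(C_1+1)T+\ln\E[e^\xi|\F_t].
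\]
In particular $\exp(V^{(1+\mu)\lambda})$ is again of class (D). Starting from $V^1=Y$, we obtain this inequality for $\lambda=(1+\mu)^j$ and every $j\ge0$. Letting $j\to\infty$ yields $Y_t\le Y_t'$.
\cqfd

\begin{rem}
This proof uses only convexity, $\delta\ge0$ and assumption C. It therefore applies to a random convex generator $g(t,\omega,z)\le\alpha_t+\frac\gamma2|z|^2$ that satisfies C, with $\alpha_t$ in place of $C_1$ and with deterministic $\varepsilon$ and $C_2$, provided that $\exp(\gamma Y_t+\gamma\int_0^t\alpha_sds)$ is of class (D). One adds $\int_0^t\alpha_sds$ to both solutions to reduce to $\alpha=0$.
\end{rem}

We turn to Lipschitz generators. The classical theory does not apply, because $\xi^-$ is merely integrable; compare \cite{BHT}.

\begin{thm}\label{compL}
Suppose that $g$ is Lipschitz. If $Y$ and $Y'$ are admissible solutions with terminal conditions $\xi\le\xi'$, then $Y\le Y'$.
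\end{thm}

\paragraph{Proof of Theorem \ref{compL}.}
Let $\kappa$ be the Lipschitz constant and fix $t$. Take a predictable $q$ with $q_s=0$ for $s\le t$ and $q_s\in\partial g(Z_s)$ for $s>t$, so that $|q|\le\kappa$. Put $M=\mathcal E(q)$, $d\Q=M_Td\P$ and $\Gamma_s=\int_0^sg^*(q_r)dr\ge0$. On $[t,T]$, the process $Y-\Gamma$ is a $\Q$-local martingale. It is bounded above by $Y^+$, and $\sup_\tau\E^\Q[(Y_\tau^+)^2]<\infty$ by the Cauchy--Schwarz inequality. Fatou's lemma gives
\begin{equation}\label{upperL}
Y_t\le\E[M_T(\xi-\Gamma_T)|\F_t].
\end{equation}
Since $Y_t$ and $M_T\xi^+$ are integrable, so is $M_T(|\xi|+\Gamma_T)$.

For $n\ge1$ put $\theta=n/(n+M)$ and $L^n=\mathcal E(\theta q)$. It\^o's formula for $\ln(n+M)$ shows that
\[
L^n_s=\frac{(n+1)M_s}{n+M_s}\exp\Big(\int_0^s\theta_r(1-\theta_r)|q_r|^2dr\Big).
\]
Hence $L_T^n\le e^{\kappa^2T}\min(n+1,2M_T)$, and $L^n_T\to M_T$ almost surely. Under the probability $L_T^nd\P$, the drift of $Y'-\Gamma$ is
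\[
\theta q\cdot Z'-g(Z')-g^*(q)\le g^*(\theta q)-g^*(q)\le0 .
\]
The two bounds on $L^n_T$ show that $Y'-\Gamma$ is of class (D) under this probability. Therefore $Y_t'\ge\E[L_T^n(\xi-\Gamma_T)|\F_t]$. We conclude by dominated convergence and (\ref{upperL}).
\cqfd

\section{Two non-uniqueness results}

In this section and the next, $t_n=T(1-2^{-n})$ for $n\ge0$.

\subsection{Terminal conditions bounded from below}

\begin{prop}\label{nonI}
Suppose that $g$ is critical and that assumption C fails. Then there is an admissible $\xi\ge0$ for which (\ref{BSDE}) has two distinct nonnegative admissible solutions.
\end{prop}

We shall run two solutions forward in time until they meet. The next lemma provides one attempt at making them meet. Criticality lets us lift both solutions at almost no cost in exponential moment. The failure of C then lets their difference move almost like a Brownian motion.

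\begin{lem}\label{attempt}
Under the hypotheses of Proposition~\ref{nonI}, let $m>0$ and $\rho\in(0,1)$. There are $\ell\in(0,\rho]$, $\bar m>0$ and deterministic step functions $\zeta,\zeta':[0,\ell]\to\R^d$ with $\int_0^\ell\delta(\zeta_t)dt\le\rho$ and the following property. Put
\[
X_t=\int_0^t\zeta_s\cdot dW_s-\int_0^tg(\zeta_s)ds,\qquad X_t'=\int_0^t\zeta_s'\cdot dW_s-\int_0^tg(\zeta_s')ds .
\]
Then, under $\mathcal E(\zeta)_\ell\,d\P$, with probability at least $1/2$,
\begin{equation}\label{good}
\min_{[0,\ell]}X'>-\rho,\qquad\min_{[0,\ell]}(X-X')\le-m,\qquad\max_{[0,\ell]}(X-X')<\bar m .
\end{equation}
\end{lem}

\paragraph{Proof of Lemma \ref{attempt}.}
Let $\beta$ be a standard real Brownian motion. Choose successively positive constants $c\ge1$, $s_1$, $m_1$, $s_3$, $m_2$, $s_2$ so that, with $\kappa=\rho/c$, each of the following events has probability at least $15/16$:
\begin{align*}
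&E_1=\Big\{\inf_{s\ge0}(\beta_s+s/4)>-c\Big\},\qquad E_2=\{\kappa(\beta_{s_1}+s_1/4)\ge c\},\qquad E_3=\{|\beta_{s_1}|+s_1\le m_1\},\\
&E_4=\Big\{\min_{[0,s_3]}\beta\le-m-m_1-1,\ \max_{[0,s_3]}\beta\le m_2\Big\},\qquad E_5=\{\beta_{s_2}+s_2/4\ge m_2+2\}.
\end{align*}
Take $\eta>0$ with $\eta(s_1+s_2+s_3)\le\rho$ and $\eta s_3C_1\le1$. Let $u,u'$ be given by Lemma~\ref{elem}(ii). By Lemma~\ref{elem}(iv) there is $w$ with $1+\delta(w)\le\eta|w|^2$ and $g(w)\le\frac34|w|^2$. We let $(\zeta,\zeta')$ take the values
\[
(w,\kappa w),\qquad(w,w),\qquad(u,u')
\]
on three consecutive intervals of lengths $s_1/|w|^2$, $s_2/|w|^2$ and $s_3/|u-u'|^2$. If $\ell$ is the total length, then $\int_0^\ell(1+\delta(\zeta_t))dt\le\eta(s_1+s_2+s_3)\le\rho$.

Under $\mathcal E(\zeta)_\ell\,d\P$, the drifts of $X$, $X'$ and $X-X'$ are $|\zeta|^2-g(\zeta)$, $\zeta\cdot\zeta'-g(\zeta')$ and $b(\zeta,\zeta')$. Below, each $\beta^i$ is a standard Brownian motion under this probability, and increments are counted from the start of the current interval.

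\emph{First interval.} Since $g(\kappa w)\le\kappa g(w)$, the drift of $X'$ is at least $\kappa|w|^2/4$, and $b(w,\kappa w)\le|w|^2$. In the time scale $s=|w|^2t$ we thus have $X'\ge\kappa(\beta^1_s+s/4)$ and $X-X'\le|\beta_s^1|+s$. If $\beta^1$ satisfies $E_1$, $E_2$ and $E_3$, then $X'$ stays above $-\rho$, and at the end $X'\ge c$ and $X-X'\le m_1$.

\emph{Second interval.} Here $X-X'$ is constant. In the same time scale, the increment of $X'$ is at least $\beta_s^2+s/4$. If $\beta^2$ satisfies $E_1$ and $E_5$, then $X'$ stays positive and ends at a level at least $c+m_2+2$.

\emph{Third interval.} In the time scale $s=|u-u'|^2t$, the increment of $X-X'$ is at most $\beta^3_s+\eta s\le\beta_s^3+1$. If $\beta^3$ satisfies $E_4$, this increment never exceeds $m_2+1$, and the minimum of $X-X'$ is at most $-m$. The drift of $X$ is at least $\frac12|u|^2-C_1$, and the interval has length at most $\eta s_3$. So, in the time scale $s=|u|^2t$, the increment of $X$ is at least $\beta^4_s+s/4-1$ (it is zero if $u=0$). If $\beta^4$ satisfies $E_1$, this increment stays above $-c-1$, and hence $X'$ stays positive.

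We have used seven events of probability at least $15/16$. Finally choose $\bar m$ so that the last inequality of (\ref{good}) also has probability at least $15/16$.
\cqfd

\paragraph{Proof of Proposition \ref{nonI}.}
Put $\rho_n=\min(2^{-n-1},t_{n+1}-t_n)$ and $m_0=1$. Inductively, let $\ell_n,\bar m_n,\zeta^n,\zeta'^n$ be given by Lemma~\ref{attempt} for $(m_n,\rho_n)$, and put $m_{n+1}=m_n+\bar m_n$. We define
\[
Y_t=2-\int_0^tg(Z_s)ds+\int_0^tZ_s\cdot dW_s,\qquad Y_t'=1-\int_0^tg(Z_s')ds+\int_0^tZ_s'\cdot dW_s
\]
and $D=Y-Y'$, where $Z$ and $Z'$ are chosen on $(t_n,t_{n+1}]$ as follows. Outside $S_n=\{D_{t_n}>0\}$ they vanish. On $S_n$ we take $(Z_t,Z_t')=(\zeta^n_{t-t_n},\zeta'^n_{t-t_n})$ up to the first time $\sigma_n$ at which
\[
D_t=0,\qquad\text{or}\quad Y_t'=Y_{t_n}'-\rho_n,\qquad\text{or}\quad D_t=D_{t_n}+\bar m_n,\qquad\text{or}\quad t=t_n+\ell_n,
\]
and $Z=Z'=0$ on $(\sigma_n,t_{n+1}]$. By induction $0\le D_{t_n}\le m_n$. Since $\sum\rho_n\le1$, we have $0\le Y'\le Y$ on $[0,T)$.

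Let $L=\mathcal E(Z)$, which is a martingale on each $[0,t_n]$. The function $\frac12|z|^2-g(z)$ vanishes at $0$ and is at most $\delta(z)$. Hence
\begin{equation}\label{dom}
1\le e^{Y_t}=e^2L_t\exp\Big(\int_0^t\big(\tfrac12|Z_s|^2-g(Z_s)\big)ds\Big)\le e^3L_t,\qquad t<T.
\end{equation}
On $S_n$, if (\ref{good}) holds for the Brownian motion $W_{t_n+\cdot}-W_{t_n}$, then $D_{\sigma_n}=0$. By Lemma~\ref{attempt} and optional stopping,
\[
\E[L_{t_{n+1}}\ind_{S_{n+1}}|\F_{t_n}]\le\tfrac12L_{t_n}\ind_{S_n},\qquad\text{so that}\qquad\E[L_{t_n}\ind_{S_n}]\le2^{-n}.
\]
By (\ref{dom}), $\P(S_n)\le e^32^{-n}$. Thus, almost surely, $Z=Z'=0$ and $Y=Y'$ near $T$. Both processes therefore solve (\ref{BSDE}) with the same terminal condition $\xi=Y_T\ge0$. Moreover $\E[L_T]\ge\E[L_{t_n}\ind_{S_n^c}]\ge1-2^{-n}$ for all $n$, so $L$ is a uniformly integrable martingale. By (\ref{dom}) both solutions are admissible, and $Y_0\ne Y_0'$.
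\cqfd

\subsection{Terminal conditions bounded from above}

The second obstruction does not involve $\gamma$. It occurs, for instance, for $g(z)=|z|^\alpha$ with $1<\alpha<2$.

\begin{prop}\label{nonII}
Suppose that $g$ is neither Lipschitz nor strictly quadratic. Then there is an integrable $\xi\le0$ for which (\ref{BSDE}) has uncountably many admissible solutions.
\end{prop}

We reduce the problem to a recursion on real numbers, which will serve again in Section 5. Let $\F^n$ be the $\sigma$-field generated by the increments of $W$ on $[t_n,t_{n+1}]$, and let $X$ be bounded and $\F^n$-measurable. The BSDE on $[t_n,t_{n+1}]$ with terminal condition $X$ has a bounded solution adapted to these increments \cite{Kob}. It is unique by Lemma~\ref{apriori}(iii). Its value at $t_n$ is a real number, which we denote by $\G_n[X]$. The map $\G_n$ is nondecreasing, $\G_n[0]=0$ and $\G_n[X+c]=\G_n[X]+c$. In particular $\G_n$ is continuous for the uniform norm. By (\ref{sandwich}),
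\begin{equation}\label{Gbounds}
\E[X]\le\G_n[X]\le C_1T+\ln\E[e^X].
\end{equation}

\begin{lem}\label{rec}
For $n\ge n_0$, let $A_n\in\F^n$ with $\P(A_n)\le1/2$, and let $c_n$ and $v_n'\le v_n$ be real numbers. Put $S_n=\bigcap_{n_0\le k<n}A_k$ (with $S_{n_0}=\Omega$) and
\[
F_n(y)=\G_n[y\ind_{A_n}+c_n\ind_{A_n^c}],\qquad\xi=\sum_{n\ge n_0}c_n\ind_{S_n\setminus S_{n+1}} .
\]
Suppose that $\xi$ is admissible, that $\P(S_n)(e^{v_n}+(v_n')^-)\to0$, and that
\begin{equation}\label{cover}
F_n(v_{n+1}')\le v_n',\qquad v_n\le F_n(v_{n+1}),\qquad n\ge n_0 .
\end{equation}
Then for every $y\in[v_{n_0}',v_{n_0}]$ the BSDE (\ref{BSDE}) has an admissible solution with $Y_0=y$.
\end{lem}

\paragraph{Proof of Lemma \ref{rec}.}
By (\ref{cover}) and the intermediate value theorem, we can choose successively $y_n\in[v_n',v_n]$ with $y_{n_0}=y$ and $F_n(y_{n+1})=y_n$. Put $Y=y$ on $[0,t_{n_0}]$. On $[t_n,t_{n+1}]\times S_n$, let $Y$ be the bounded solution with terminal condition $y_{n+1}\ind_{A_n}+c_n\ind_{A_n^c}$. On $[t_n,t_{n+1}]\times S_n^c$, let $Y=\xi$ and $Z=0$. These pieces fit together. Since $\P(S_n)\to0$, they form a solution of (\ref{BSDE}).

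This solution is bounded on $[0,t_n]$, so it satisfies (\ref{sandwich}) on that interval with $\xi$ replaced by $Y_{t_n}=\xi\ind_{S_n^c}+y_n\ind_{S_n}$. By hypothesis, $Y_{t_n}\to\xi$ and $e^{Y_{t_n}}\to e^\xi$ in $L^1$. So (\ref{sandwich}) holds on $[0,T]$.
\cqfd

We need two kinds of events $A_n$. For the first kind, $\G_n$ is almost the expectation. For the second, $\G_n$ almost ignores what happens on $A_n^c$.

\begin{lem}\label{events}
Fix $n\ge0$.
\begin{enumerate}[(i)]
\item Suppose that $g$ is not strictly quadratic. For all $p\in(0,1)$, $a>0$ and $\rho>0$ there is $A\in\F^n$ with $\P(A)=p$ and $\G_n[-a\ind_A]\le-pa+\rho$.
\item Let $x\ge0$, $k>0$ and $q\in\R^d$ satisfy $|q|^2(t_{n+1}-t_n)\ge(x+k)^2$. There is $A\in\F^n$ with $\P(A)\le\min(\frac12,e^{-x^2/2})$ such that, for all $y\ge c$,
\[
\G_n[y\ind_A+c\ind_{A^c}]\ge y-(y-c)e^{-k^2/2}-(x+k)^2g^*(q)/|q|^2 .
\]
\end{enumerate}
\end{lem}

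\paragraph{Proof of Lemma \ref{events}.}
(i) Take $p'\in(0,p)$ with $(p-p')a\le\rho/2$. A real Brownian motion leaves $J=(-(1-p')a,\,p'a)$ at the upper end with probability $1-p'$. So there is $s$ such that it does so before time $s$ with probability at least $1-p$. Choose $w$ with $s/|w|^2\le t_{n+1}-t_n$ and $sg(w)/|w|^2\le\rho/2$. Let $\sigma$ be the minimum of $t_n+s/|w|^2$ and the first time after $t_n$ at which $w\cdot(W_t-W_{t_n})$ leaves $J$. The event $\{w\cdot(W_\sigma-W_{t_n})<p'a\}$ has probability at most $p$. As $\F^n$ is atomless, it is contained in some $A\in\F^n$ of probability $p$. The process
\[
-p'a+\rho/2+w\cdot(W_{t\wedge\sigma}-W_{t_n})-g(w)(t\wedge\sigma-t_n)
\]
is a bounded solution on $[t_n,t_{n+1}]$ whose terminal value is at least $-a\ind_A$. Hence $\G_n[-a\ind_A]\le-p'a+\rho/2\le-pa+\rho$.

(ii) We may assume $g^*(q)<\infty$. Put $\ell=(x+k)^2/|q|^2$ and $A=\{q\cdot(W_{t_n+\ell}-W_{t_n})>x|q|\sqrt\ell\}$. The bound on $\P(A)$ is the Gaussian tail bound. Let $\Q$ be the probability under which $W$ has drift $q$ on $[t_n,t_n+\ell]$ and no drift elsewhere. Then $\Q(A^c)\le e^{-k^2/2}$. Under $\Q$, a solution has drift at most $g^*(q)$ on $[t_n,t_n+\ell]$, and nonpositive drift afterwards. Thus $\G_n[X]\ge\E^\Q[X]-\ell g^*(q)$ for every bounded $\F^n$-measurable $X$, and the claim follows.
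\cqfd

\paragraph{Proof of Proposition \ref{nonII}.}
Put $r_j=2^{-j-1}$ and $\rho_j=r_j/6$, and define $k_j>0$ by $e^{-k_j^2/2}=\rho_j$. Since $g$ is not Lipschitz, it has arbitrarily large subgradients, and $g^*$ is finite at each of them. So there is $q_j$ with $g^*(q_j)<\infty$ and $|q_j|^2(t_{2j+2}-t_{2j+1})\ge k_j^2$. Let $a_0=1$, and choose $a_{j+1}\ge4a_j$ such that $\rho_ja_{j+1}\ge Tg^*(q_j)$. We apply Lemma~\ref{rec} with $n_0=0$ and
\[
\begin{array}{lll}
c_{2j}=0,&v_{2j}'=-a_j,&v_{2j}=-r_ja_j,\\[2pt]
c_{2j+1}=-a_{j+1},\quad&v_{2j+1}'=-a_{j+1},\quad&v_{2j+1}=-(r_j-\rho_j)a_{j+1}.
\end{array}
\]

Let $A_{2j}$ be given by Lemma~\ref{events}(i) with $p=(1+\rho_j)a_j/a_{j+1}\le1/2$, $a=a_{j+1}$ and $\rho=\rho_ja_j$. Then $F_{2j}(v_{2j+1}')\le-a_j=v_{2j}'$. By (\ref{Gbounds}),
\[
F_{2j}(v_{2j+1})\ge-(r_j-\rho_j)(1+\rho_j)a_j\ge v_{2j}.
\]
Let $A_{2j+1}$ be given by Lemma~\ref{events}(ii) with $x=0$, $k=k_j$ and $q=q_j$. Then $F_{2j+1}(v_{2j+2}')=-a_{j+1}=v_{2j+1}'$ and
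\[
F_{2j+1}(v_{2j+2})\ge-(r_{j+1}+2\rho_j)a_{j+1}=v_{2j+1}.
\]
So (\ref{cover}) holds. By independence, $\P(S_{2j})a_j$ and $\P(S_{2j+1})a_{j+1}$ are both at most $2^{-j}\prod_i(1+\rho_i)\le2^{1-j}$. Hence $\xi\le0$ is integrable and $\P(S_n)(e^{v_n}+(v_n')^-)\to0$. We obtain an admissible solution for each value of $Y_0$ in $[-1,-1/2]$.
\cqfd

\section{An integral test on the terminal condition}

Let $h_+,h_-:\R_+\to\R_+$ be nondecreasing. We assume that $h_+$ is concave with $h_+(0)=0$, that $h_-(x)\le x$, and that $h_-(x)/\ln x\to\infty$ as $x\to\infty$. Consider the condition
\begin{equation}\label{moment}
\E\Big[e^{\gamma\xi^++h_+(\gamma\xi^+)}+e^{h_-(\gamma\xi^-)}\Big]<\infty,
\end{equation}
which implies that $\xi$ is admissible and that $\xi^-\in L^2$. Put
\[
I=\int_1^\infty\frac{h_+(h_-(x))}{x^2}\,dx .
\]

\begin{thm}\label{test}
\begin{enumerate}[(i)]
\item If $I=\infty$, then for every $g$ satisfying assumption A and every $\xi$ satisfying (\ref{moment}), the BSDE (\ref{BSDE}) has a unique admissible solution.
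\item If $I<\infty$, and $g$ is critical but not strictly quadratic, then there is a $\xi$ satisfying (\ref{moment}) for which (\ref{BSDE}) has uncountably many admissible solutions. If $h_-(x)=x$ for all $x$, one can take $\xi\ge0$.
\end{enumerate}
\end{thm}

\paragraph{Proof of Theorem \ref{test}(i).}
Existence is Theorem~\ref{known}(i). Let $(Y,Z)$ and $(Y',Z')$ be admissible solutions. By symmetry it suffices to show that $D=Y-Y'\le0$. Take a predictable $q$ with $q_s\in\partial g(Z_s)$, and put $M=\mathcal E(q)$. By Theorem~\ref{known}(ii), $d\Q=M_Td\P$ defines a probability equivalent to $\P$. Let $W^\Q=W-\int_0^\cdot q_sds$.

We first show that $X=4(\ln M_T)^+$ satisfies
\begin{equation}\label{hX}
\E^\Q[h_+(X)]<\infty .
\end{equation}
The process $N=Y-\ln M$ satisfies
\[
dN_t=\big(g^*(q_t)-\tfrac12|q_t|^2\big)dt+(Z_t-q_t)\cdot dW_t^\Q .
\]
Since $g^*(q)\ge\frac12|q|^2-C_1$, the process $N_t+C_1t$ is a $\Q$-local submartingale. Moreover $\E^\Q[e^{N_\tau}]=\E[e^{Y_\tau}]$ is bounded over all stopping times $\tau$, so $N^+$ is of class (D) under $\Q$. By Fatou's lemma $\E^\Q[N_T]\ge Y_0-C_1T$, and hence $N_T\in L^1(\Q)$. From $h_+(\xi^+)\le e^{N_T+h_+(\xi^+)}+N_T^-$ we get
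\[
\E^\Q[h_+(\xi^+)]\le\E[e^{\xi+h_+(\xi^+)}]+\E^\Q[N_T^-]<\infty .
\]
Now $X\le4(\xi^++N_T^-)$, and $h_+$ is subadditive with at most linear growth. This proves (\ref{hX}).

Next we claim that
\begin{equation}\label{liminf}
\liminf_{x\to\infty}\,x\,\Q(X>h_-(x))=0 .
\end{equation}
Otherwise there are $c>0$ and $x_0\ge1$ with $\Q(X>h_-(x))>c/x$ for all $x\ge x_0$. The decreasing rearrangement $X^*$ of $X$ under $\Q$ then satisfies $X^*(u)\ge h_-(c/u)$ for $0<u\le c/x_0$. Therefore
\[
\E^\Q[h_+(X)]\ge\int_0^{c/x_0}h_+(h_-(c/u))\,du=c\int_{x_0}^\infty\frac{h_+(h_-(x))}{x^2}\,dx=\infty,
\]
which contradicts (\ref{hX}).

Let $D^*=\sup_tD_t$. By (\ref{sandwich}), $-Y_t'\le x+\E[\xi^-\ind_{\xi^->x}|\F_t]$ and $e^{Y_t}\le C\,\E[e^\xi|\F_t]$. Doob's inequality, the Cauchy--Schwarz inequality and (\ref{moment}) give, for $x\ge1$,
\[
\P(D^*\ge4x)\le Ce^{-2x}+\E[\xi^-\ind_{\xi^->x}]\le Ce^{-2x}+C\,\P(\xi^->x)^{1/2}\le Ce^{-h_-(x)/2}.
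\]
On $\{X\le h_-(x)\}$ we have $M_T\le e^{h_-(x)/4}$, so
\[
\Q(D^*\ge4x)\le\Q(X>h_-(x))+Ce^{-h_-(x)/4}.
\]
The last term is $o(1/x)$. By (\ref{liminf}), $\liminf_{x\to\infty}x\,\Q(D^*\ge x)=0$.

We finish with a classical argument (see \cite{AGY}). By convexity,
\[
dD_t=\big(g(Z_t')-g(Z_t)-q_t\cdot(Z_t'-Z_t)\big)dt+(Z_t-Z_t')\cdot dW_t^\Q
\]
has nonnegative drift. For $x>|D_0|$ let $\tau_x=\inf\{t:D_t\ge x\}\wedge T$. Then $D^+_{\cdot\wedge\tau_x}$ is a bounded $\Q$-submartingale. Since $D_T=0$, we get $\E^\Q[D^+_{t\wedge\tau_x}]\le x\,\Q(D^*\ge x)$. Fatou's lemma gives $D_t^+=0$.
\cqfd

\paragraph{Proof of Theorem \ref{test}(ii).}
For $j\ge0$ put
\begin{gather*}
\Lambda_j=h_-(2^j),\qquad h_j=h_+(\Lambda_j),\qquad x_j=\sqrt{2(\Lambda_{j+1}-\Lambda_j)},\\
k_j=\sqrt{2(j+2)},\qquad\rho_j=x_jk_j+\tfrac12k_j^2+2 .
\end{gather*}
Since $I<\infty$, we have $\sum2^{-j}h_j<\infty$. Since $\Lambda_{j+1}\le2^{j+1}$, we also have $\sum2^{-j}\rho_j<\infty$. So we may define $H_j=\sum_{i\ge j}2^{j-i-1}(h_i+\rho_i)$, and then
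\[
H_{j+1}=2H_j-h_j-\rho_j,\qquad h_j\le2H_j=o(2^j).
\]
With $\bar C=C_1T+3$, we set
\[
\begin{array}{ll}
c_{2j}=\Lambda_j-h_j,&c_{2j+1}=\Lambda_j-2^{j-1}+\bar C,\\[2pt]
v_{2j}'=\Lambda_j-2^{j-2}+\bar C,\qquad&v_{2j+1}'=\Lambda_j-2^{j-1}+2\bar C-2,\\[2pt]
v_{2j}=\Lambda_j-H_j,&v_{2j+1}=\Lambda_j-2H_j+h_j .
\end{array}
\]
Choose $j_0$ so large that, for $j\ge j_0$ and $n\in\{2j,2j+1\}$,
\begin{equation}\label{order}
-2^j\le v_n'<v_n\le\Lambda_j,\qquad-2^j\le c_{2j+1}\le v_{2j+1}'<c_{2j}.
\end{equation}
We apply Lemma~\ref{rec} with $n_0=2j_0$.

Let $A_{2j}$ be given by Lemma~\ref{events}(i) with $p=1/2$, $a=c_{2j}-v_{2j+1}'$ and $\rho=1$. Using also (\ref{Gbounds}), we get
\[
F_{2j}(v_{2j+1}')\le\tfrac12(c_{2j}+v_{2j+1}')+1\le v_{2j}',\qquad F_{2j}(v_{2j+1})\ge\tfrac12(c_{2j}+v_{2j+1})=v_{2j}.
\]
By Lemma~\ref{elem}(iv) there are arbitrarily large $q$ with $(x_j+k_j)^2g^*(q)/|q|^2\le\frac12(x_j+k_j)^2+1$. Let $A_{2j+1}$ be given by Lemma~\ref{events}(ii) for such a $q$, with $x=x_j$ and $k=k_j$. Then $\P(A_{2j+1})\le e^{\Lambda_j-\Lambda_{j+1}}$. As $v_{2j+2}'=c_{2j+1}+\Lambda_{j+1}-\Lambda_j$, the upper bound in (\ref{Gbounds}) gives
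\[
F_{2j+1}(v_{2j+2}')\le C_1T+c_{2j+1}+\ln2\le v_{2j+1}' .
\]
Moreover $0\le v_{2j+2}-c_{2j+1}\le2^{j+2}\le e^{k_j^2/2}$, so
\[
F_{2j+1}(v_{2j+2})\ge v_{2j+2}-2-\tfrac12(x_j+k_j)^2=\Lambda_j-H_{j+1}-\rho_j=v_{2j+1}.
\]
This proves (\ref{cover}).

Let $n\in\{2j,2j+1\}$. By independence, $\P(S_n)\le C2^{-j}e^{-\Lambda_j}$. By (\ref{order}), $-2^j\le c_n\le\Lambda_j-h_j$, so that
\[
e^{c_n^++h_+(c_n^+)}+e^{h_-(c_n^-)}\le2e^{\Lambda_j}.
\]
Summing over $n$ shows that $\xi$ satisfies (\ref{moment}). Finally, $\P(S_n)(e^{v_n}+(v_n')^-)\le C(2^{-j}+e^{-\Lambda_j})\to0$. Lemma~\ref{rec} gives an admissible solution for each $Y_0$ in the nondegenerate interval $[v_{n_0}',v_{n_0}]$. If $h_-(x)=x$, then $c_n\ge2^{j-1}$, and so $\xi\ge0$.
\cqfd

\begin{rem}
Suppose that $h_\pm(x)=x/(\ln x)^{a_\pm}$ for large $x$, with $a_\pm\ge0$. Then (\ref{moment}) guarantees uniqueness for every convex generator exactly when $a_++a_-\le1$. No factor $(\xi^+)^p$ or $\exp((\xi^+)^\alpha)$ with $\alpha<1$ in front of $e^{\gamma\xi}$ is enough, even for $\xi\ge0$. For an individual strictly quadratic generator that violates assumption C, we do not determine the best weights.
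\end{rem}

\section{The uniqueness result}

We can now characterize the generators for which uniqueness holds.

\begin{thm}\label{main}
Let $g$ satisfy assumption A. The BSDE (\ref{BSDE}) has a unique solution such that $Y$ and $e^{\gamma Y}$ belong to the class (D)
\begin{enumerate}[(a)]
\item for every admissible $\xi$, if and only if $g$ is Lipschitz or satisfies assumption C;
\item for every admissible $\xi$ bounded from below, if and only if $g$ is not critical or satisfies assumption C;
\item for every admissible $\xi$ bounded from above, if and only if $g$ is Lipschitz or strictly quadratic.
\end{enumerate}
\end{thm}

\paragraph{Proof of Theorem \ref{main}.}
Existence always holds, by Theorem~\ref{known}(i).

(a) Sufficiency is given by Theorems~\ref{compC} and~\ref{compL}. Conversely, suppose that $g$ is not Lipschitz and that C fails. If $g$ is not strictly quadratic, Proposition~\ref{nonII} applies. If it is, then $g$ is critical by Lemma~\ref{elem}(iii), and Proposition~\ref{nonI} applies.

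(b) Necessity is Proposition~\ref{nonI}, and C is sufficient by (a). If $g$ is not critical, then assumption A holds with some $\gamma'\in(0,\gamma)$, and admissible solutions remain admissible for $\gamma'$. We apply Theorem~\ref{test}(i) with $\gamma'$, $h_+(x)=(\gamma/\gamma'-1)x$ and $h_-(x)=x$.

(c) Necessity is Proposition~\ref{nonII}, and the Lipschitz case follows from (a). Let $g$ be strictly quadratic and $\xi$ bounded from above. By Lemma~\ref{apriori}(ii), admissible solutions are bounded from above, so they are admissible for the constant $2\gamma$ too. For this constant $g$ is not critical, so it satisfies C by Lemma~\ref{elem}(iii). Theorem~\ref{compC}, applied with $2\gamma$, completes the proof.
\cqfd

\end{document}
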